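\documentclass{amsart}

\usepackage{a4wide}
\usepackage{url}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lem}{Lemma}
\newtheorem*{theo*}{Theorem}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\pp}{\mathbf{p}}

\title{On Erd\H{o}s and S\'{a}rk\"ozy's sequences with squarefree sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $A$ of positive integers is said to have `squarefree sums' if $a+a'$ is squarefree for all $a,a'\in A$. We prove that such a set has $O_\varepsilon(N^{8/11+\varepsilon})$ elements up to $N$. This improves on the exponent $\frac34$ of Erd\H{o}s and S\'{a}rk\"ozy and on the exponent $\frac{11}{15}$ obtained by Konyagin in 2004. The proof rests on a new sieve inequality for the moduli $p^k$, which saves a power of $N$ over the large sieve for every $k\geq 2$. It also applies to sums from two different sets, and to sequences with Property P that contain many squares of primes.
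\end{abstract}

\maketitle

\section{Introduction}

Following Erd\H{o}s and S\'{a}rk\"ozy~\cite{ES70}, a set of positive integers has `Property P' if none of its elements divides the sum of two distinct larger ones. Their example of a dense set of this kind consists of the squares of the primes $p\equiv 3 \bmod 4$. Elsholtz and Planitzer~\cite{EP} found a set of squares with Property P and counting function $\sqrt{x}\,(\log x)^{-1/2+o(1)}$. Recent constructions of a different type, recorded in~\cite[Problem 12]{Bloom}, reach $x^{1-o(1)}$. The examples of~\cite{ES70} and~\cite{EP} work because the relevant sums are not divisible by suitable powers of primes, in the first case by the squares $p^2$. It is natural to ask how dense a set can be if its sums avoid the multiples of the squares of primes.

Erd\H{o}s~\cite[p. 179]{Er81} considered this for infinite sequences all of whose sums $a+a'$ are squarefree, and he expected that no such sequence has polynomial growth. Let $f(N)$ be the largest size of a subset of $\{1,\ldots,N\}$ with squarefree sums. Erd\H{o}s and S\'{a}rk\"ozy~\cite{ES87} proved that
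$$\log N\ll f(N)\ll N^{3/4}\log N.$$
They also stated the bound $|A||B|<N^{3/2+\varepsilon}$ for sets $A,B\subset\{1,\ldots,N\}$ such that $A+B$ consists of squarefree numbers. Konyagin~\cite{Ko} showed that
$$(\log N)^2\log\log N\ll f(N)\ll N^{11/15+o(1)},$$
and these are the best bounds so far (cf.~\cite{vDT} and~\cite[Problems 1103 and 1109]{Bloom}).

The exponent $\frac34$ is what the large sieve gives for a set missing half of the residue classes modulo every $p^2$. For the moduli $p^k$ the corresponding exponent is $1-\frac1{2k}$. We go beyond this with three ideas. First, we sieve only with small primes and use their products as moduli. The error term then involves fractions $n/q^k$ with a small numerator $n$, where $q$ is a product of many primes. Second, we fix $n$. Each prime $p\mid q$ then comes with a congruence for $(q/p)^k$ modulo $p^k$, and we extract the $k$-th root of this congruence. It turns out that a proportion $\frac1{k+1}$ of the primes, together with their congruences, essentially determines $q$, whereas the spacing of the fractions alone would require one half. Third, H\"older's inequality turns this observation into an estimate which holds for any choice of the sieved residue classes. Our main result is the following. Recall that an integer is $k$-free if it is not divisible by the $k$-th power of a prime.

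\begin{theo*}
Let $k\geq 2$ be an integer, let $\varepsilon>0$ and put
$$\sigma_k=\frac{k+1}{2k^2+k+1}.$$
If $A,B\subset\{1,\ldots,N\}$ and $a+b$ is $k$-free for all $a\in A$ and $b\in B$, then
$$|A||B|\ll_{k,\varepsilon}N^{2-2\sigma_k+\varepsilon}.$$
In particular $|A||B|\ll_\varepsilon N^{16/11+\varepsilon}$ if all these sums are squarefree, and
$$f(N)\ll_\varepsilon N^{8/11+\varepsilon}.$$
\end{theo*}

Note that $\sigma_k>\frac1{2k}$ for all $k\geq2$. For an infinite sequence $a_1<a_2<\ldots$ with squarefree sums the Theorem gives $a_j\gg_\varepsilon j^{11/8-\varepsilon}$, where the exponent known before was $\frac{15}{11}$ (cf.~\cite{vDT}). The additive structure plays only a small part in the proof. In Corollary~\ref{GeneralSieve} we get the bound $N^{1-\sigma_k+\varepsilon}$ for every set which misses a positive proportion of the residue classes modulo $p^k$ for a positive proportion of the primes. In Corollary~\ref{PropertyP} we deduce that a set with Property P which contains the example of Erd\H{o}s and S\'{a}rk\"ozy has counting function $O_\varepsilon(x^{8/11+\varepsilon})$.

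We do not prove the superpolynomial growth expected by Erd\H{o}s. Also, for $k=1$ our argument gives nothing beyond the large sieve. It therefore does not improve the exponent $\frac23$ of Schoen~\cite{Sch} and Baier~\cite{Ba} for pairwise coprime sequences with Property P.

The problem is closely connected with the large sieve inequality for the moduli $q^2$, $q\leq y$, on an interval of length $N$. The classical inequality has the constant $N+y^4$. Zhao~\cite{Zh} conjectured that essentially $N+y^3$ is admissible, which would give $f(N)\ll N^{2/3+\varepsilon}$. The estimate of Baier and Zhao~\cite{BZ} is of the size $N^{1+o(1)}$ only for $y\leq N^{1/4+o(1)}$; see~\cite{BMS} for higher powers. Our Lemma~\ref{Moment} is not an inequality for arbitrary trigonometric polynomials, but for the purpose of sieving it behaves like a large sieve with the constant $N+y^{11/3}$. Dietmann, Elsholtz and Ruzsa~\cite{DER} recently studied sieving modulo $p^2$ when there is additional information modulo $p$, which we do not assume. Two of our tools are familiar from other contexts. Expanding products of sums of balanced indicator functions is the usual way to compute the moments of additive functions (cf.~\cite{GS}). Recovering an integer from one of its divisors and a congruence is the basis of the upper bounds for the numbers of Lehmer and of Giuga in~\cite{Po} and~\cite{LPS}.

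\section{Notation}

The letter $p$, with or without an index, is reserved for primes. We write $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to the nearest integer. For a set $A$ of positive integers, $A(x)$ is the number of its elements up to $x$. A function $f$ on $\Z/d\Z$ is also viewed as a periodic function on $\Z$, and its Fourier coefficients are
$$\widehat f(r)=\frac1d\sum_{x \bmod d}f(x)\,e\Big(-\frac{rx}{d}\Big).$$
Constants implied by $\ll$, $\gg$ and $O$ may depend on the parameters $k$, $h$, $\eta$ and $\varepsilon$, and in Section~\ref{LastSection} on the set $\QQ$, but on nothing else.

In Sections~\ref{FractionSection} and~\ref{SieveSection} we fix integers $k\geq2$ and $h,N\geq1$, a real number $Q\geq2$, and a set $\PP$ of $m\geq h$ primes in $(Q,2Q]$. These primes are odd and $m\leq Q$. We also fix a real number $s$ with $\frac1m\leq s\leq1$, and for every $p\in\PP$ a set $\Omega_p\subset\Z/p^k\Z$ of density
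$$s_p=\frac{|\Omega_p|}{p^k}\leq s.$$
We put
$$f_p=1_{\Omega_p}-s_p\qquad\text{and}\qquad\Delta=(ms^k)^{\frac1{k+1}}.$$
Then $\widehat{f_p}(0)=0$ and $|\widehat{f_p}(r)|\leq s$ for all $r$. By Parseval's identity $\sum_r|\widehat{f_p}(r)|^2=s_p(1-s_p)\leq s$. Since $s\leq m$, it follows that
\begin{equation}\label{Norms}
|\widehat{f_p}(r)|\leq\Delta\qquad\text{and}\qquad\sum_{p\in\PP}\ \sum_{r \bmod p^k}|\widehat{f_p}(r)|^{k+1}\leq\Delta^{k+1}.
\end{equation}

For $1\leq t\leq2h$ let $T_t$ be the set of all tuples $\pp=(p_1,\ldots,p_t)$ of distinct primes from $\PP$. For such a tuple we write $q=p_1\cdots p_t$. Given an integer $n$, we define the residue classes $r_i(n,\pp) \bmod p_i^k$ by
\begin{equation}\label{RDefinition}
r_i(n,\pp)\Big(\frac q{p_i}\Big)^k\equiv n \bmod p_i^k\qquad(1\leq i\leq t).
\end{equation}
They are the numerators in the partial fraction decomposition $n/q^k\equiv\sum_i r_i(n,\pp)/p_i^k \bmod 1$.

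\section{Fractions with a fixed numerator}\label{FractionSection}

The first lemma says that, once $n$ is fixed, about $\frac{t}{k+1}$ of the partial fractions of $n/q^k$ almost determine the others. The factor $Q^k$ in its conclusion will be harmless, because $Q$ will be a very small power of $N$.

\begin{lem}\label{Roots}
Let $1\leq t\leq2h$ and let $n$ be an integer. Let $I\subset J\subset\{1,\ldots,t\}$ with $|I|=u$ and $t-|J|\leq k(u+1)$. Suppose that we are given distinct primes $p_i\in\PP$ for $i\in J$ and residue classes $c_i \bmod p_i^k$ for $i\in I$, and that $p_i\nmid n$ for $i\in I$. Then there are $O(Q^k)$ ways to complete the given primes to a tuple $\pp\in T_t$ with
$$r_i(n,\pp)=c_i\qquad\text{for all }i\in I.$$
\end{lem}

\begin{proof}
Put $D=\prod_{i\in J}p_i$ and $M=\prod_{i\in I}p_i^k$, and let $X=q/D$ be the product of the unknown primes. Then
$$M\geq Q^{ku}\qquad\text{and}\qquad 1\leq X\leq(2Q)^{k(u+1)}.$$
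For $i\in I$ the definition~\eqref{RDefinition} gives
$$c_i\Big(\frac D{p_i}\Big)^kX^k\equiv n \bmod p_i^k.$$
As $p_i\nmid n$, all the factors on the left are invertible modulo $p_i^k$. So $X^k$ lies in a prescribed reduced residue class modulo $p_i^k$. The group $(\Z/p_i^k\Z)^*$ is cyclic, and hence there are at most $k$ possibilities for $X \bmod p_i^k$. By the Chinese Remainder Theorem there are at most $k^u$ possibilities for $X \bmod M$. The number of possible values of $X$ is therefore at most
$$k^u\Big(1+\frac{(2Q)^{k(u+1)}}{Q^{ku}}\Big)\ll Q^k.$$
Each value of $X$ determines the unknown primes up to their order.
\end{proof}

\begin{lem}\label{FixedNumerator}
Let $1\leq t\leq2h$ and let $n$ be an integer with $0<|n|\leq(2Q)^{kt}$. Then
$$\sum_{\pp\in T_t}\ \prod_{i=1}^t\big|\widehat{f_{p_i}}(r_i(n,\pp))\big|\ll Q^k\Delta^t.$$
\end{lem}

\begin{proof}
Since $0<|n|\leq Q^{2kt}$, at most $2kt$ primes from $\PP$ divide $n$. We sort the tuples $\pp$ according to the set $E=\{i:p_i\mid n\}$ and to the primes $p_i$ with $i\in E$. This splits $T_t$ into $O(1)$ classes, and it is enough to estimate the sum over one class $T$.

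Write $t-|E|=(k+1)u+v$ with integers $u\geq0$ and $0\leq v\leq k$. Choose pairwise disjoint sets $I_0,\ldots,I_k\subset\{1,\ldots,t\}\setminus E$, each of size $u$, and put
$$G_j(\pp)=\prod_{i\in I_j}\big|\widehat{f_{p_i}}(r_i(n,\pp))\big|\qquad(0\leq j\leq k).$$
The value of $G_j(\pp)$ depends only on the pairs $(p_i,r_i(n,\pp))$ with $i\in I_j$. We apply Lemma~\ref{Roots} with $I=I_j$ and $J=E\cup I_j$, which is possible since $t-|J|=ku+v\leq k(u+1)$. It shows that each choice of these $u$ pairs arises from $O(Q^k)$ tuples $\pp\in T$. Together with~\eqref{Norms} this gives
$$\sum_{\pp\in T}G_j(\pp)^{k+1}\ll Q^k\Big(\sum_{p\in\PP}\ \sum_{r \bmod p^k}|\widehat{f_p}(r)|^{k+1}\Big)^u\leq Q^k\Delta^{(k+1)u}.$$
By H\"older's inequality we get
$$\sum_{\pp\in T}G_0(\pp)\cdots G_k(\pp)\leq\prod_{j=0}^k\Big(\sum_{\pp\in T}G_j(\pp)^{k+1}\Big)^{\frac1{k+1}}\ll Q^k\Delta^{(k+1)u}.$$
There remain $t-(k+1)u$ factors, belonging to the indices outside $I_0\cup\ldots\cup I_k$. By~\eqref{Norms} each of them is at most $\Delta$.
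\end{proof}

\section{A sieve for the moduli $p^k$}\label{SieveSection}

To pass from the interval $[1,N]$ to fractions with a small numerator we use the Fej\'er weight
$$w(x)=\frac{\pi^2}4\left(\frac{\sin(\pi x/(2N))}{\pi x/(2N)}\right)^2,\qquad w(0)=\frac{\pi^2}4.$$
It is nonnegative, and $w(x)\geq1$ for $|x|\leq N$. The Poisson summation formula gives
\begin{equation}\label{Fejer}
W(\theta):=\sum_{x\in\Z}w(x)e(\theta x)=\frac{\pi^2N}2\max\big(0,\,1-2N\|\theta\|\big).
\end{equation}

\begin{lem}\label{Correlation}
For $1\leq t\leq2h$ we have
$$\sum_{\pp\in T_t}\Big|\sum_{x\in\Z}w(x)f_{p_1}(x)\cdots f_{p_t}(x)\Big|\ll Q^{k(t+1)}\Delta^t.$$
\end{lem}

\begin{proof}
We expand each $f_{p_i}$ into its Fourier series. By the Chinese Remainder Theorem, and since $q$ is odd, we obtain
$$\sum_{x\in\Z}w(x)f_{p_1}(x)\cdots f_{p_t}(x)=\sum_{|n|<q^k/2}W\Big(\frac n{q^k}\Big)\prod_{i=1}^t\widehat{f_{p_i}}(r_i(n,\pp)).$$
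The term $n=0$ vanishes because $\widehat{f_p}(0)=0$. By~\eqref{Fejer} we always have $W\ll N$, and the terms with $|n|>L:=(2Q)^{kt}/N$ vanish as well. The expression in the Lemma is therefore
$$\ll N\sum_{0<|n|\leq L}\ \sum_{\pp\in T_t}\ \prod_{i=1}^t\big|\widehat{f_{p_i}}(r_i(n,\pp))\big|.$$
There are at most $2L$ values of $n$. By Lemma~\ref{FixedNumerator} the total is $O(NLQ^k\Delta^t)$, as claimed.
\end{proof}

We can now prove our sieve inequality. Its constant is
\begin{equation}\label{KDefinition}
K=N+Q^{2kh+k}\,m^{-h\frac{k-1}{k+1}}.
\end{equation}
If $k=2$, if $m$ is close to $Q$ and if $h$ is large, then $K$ is about $N+y^{11/3}$, where $y=Q^h$.

\begin{lem}\label{Moment}
Let $\PP=\PP_1\cup\ldots\cup\PP_h$ be a partition and put $F_j=\sum_{p\in\PP_j}f_p$. Then
$$\sum_{x=1}^N\big(F_1(x)\cdots F_h(x)\big)^2\ll(ms)^hK.$$
\end{lem}

\begin{proof}
It is enough to bound $\sum_{x\in\Z}w(x)\prod_jF_j(x)^2$. The function $f_p$ takes only the values $1-s_p$ and $-s_p$, so that $f_p^2=s_p(1-s_p)+(1-2s_p)f_p$. Hence
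\begin{equation}\label{Square}
F_j^2=\sum_{p\in\PP_j}s_p(1-s_p)+\sum_{p\in\PP_j}(1-2s_p)f_p+\sum_{\substack{p,p'\in\PP_j\\p\neq p'}}f_pf_{p'}.
\end{equation}
The first sum is a constant between $0$ and $ms$, and in the second sum $|1-2s_p|\leq1$. Multiplying out~\eqref{Square} for $j=1,\ldots,h$ produces $3^h$ terms. By~\eqref{Fejer} the term in which we always choose the first sum contributes $O((ms)^hN)$.

Consider any other term. Suppose that we choose the second sum $a$ times and the third sum $b$ times, and put $t=a+2b$, so that $1\leq t\leq2h$. The sets $\PP_j$ are disjoint. The term is therefore a linear combination of products $f_{p_1}\cdots f_{p_t}$, indexed by distinct tuples $\pp\in T_t$. Since $ms\geq1$ and $a+b\geq\frac t2$, the coefficients have absolute value at most
$$(ms)^{h-a-b}\leq(ms)^{h-t/2}.$$
Moreover $s\leq1$ and $\frac k{k+1}\geq\frac12$ imply that
$$\Delta\leq m^{\frac1{k+1}}s^{\frac12}=(ms)^{\frac12}\,m^{-\frac{k-1}{2(k+1)}}.$$
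By Lemma~\ref{Correlation} the contribution of our term is
$$\ll(ms)^{h-t/2}Q^{k(t+1)}\Delta^t\leq(ms)^hQ^k\Big(Q^km^{-\frac{k-1}{2(k+1)}}\Big)^t.$$
As $m\leq Q$, the last bracket is at least $1$. So the right hand side is largest for $t=2h$, where it is at most $(ms)^hK$.
\end{proof}

\begin{cor}\label{Sieve}
Let $A\subset\{1,\ldots,N\}$ and $\eta>0$.
\begin{enumerate}[(i)]
\item If for every $p\in\PP$ we have $s_p\geq\eta s$ and no element of $A$ lies in $\Omega_p$ modulo $p^k$, then
$$|A|\ll\frac K{(ms)^h}.$$
\item If for every $p\in\PP$ we have $s_p\leq\frac12$ and all elements of $A$ lie in $\Omega_p$ modulo $p^k$, then
$$|A|\ll K\Big(\frac sm\Big)^h.$$
\end{enumerate}
\end{cor}

\begin{proof}
Choose a partition in which each $\PP_j$ has at least $\lfloor\frac mh\rfloor\geq\frac m{2h}$ elements, and let $a\in A$. In case (i) we have $F_j(a)=-\sum_{p\in\PP_j}s_p\leq-\frac{\eta ms}{2h}$ for all $j$, and Lemma~\ref{Moment} gives $|A|(ms)^{2h}\ll(ms)^hK$. In case (ii) we have $F_j(a)=\sum_{p\in\PP_j}(1-s_p)\geq\frac m{4h}$ for all $j$, and Lemma~\ref{Moment} gives $|A|m^{2h}\ll(ms)^hK$.
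\end{proof}

\section{The size of the sets $A$ and $B$}\label{LastSection}

We first choose the parameters. Put
$$\kappa=2k-\frac{k-1}{k+1}=\frac1{\sigma_k}.$$
Given $\varepsilon>0$, we fix an integer $h$ so large that
$$\frac h{\kappa h+k}\geq\sigma_k-\frac\varepsilon4\qquad\text{and}\qquad\frac1{\kappa h+k}\leq\frac\varepsilon2,$$
and we set $Q=N^{1/(\kappa h+k)}$. Then $Q^{2kh+k}=NQ^{h\frac{k-1}{k+1}}$, and~\eqref{KDefinition} shows that $K\leq2N(Q/m)^h$. Consequently, whenever $m\gg Q/(\log Q)^2$, we have
\begin{equation}\label{Saving}
\frac K{m^h}\ll\frac{N(\log N)^{4h}}{Q^h}\ll N^{1-\sigma_k+\varepsilon/2}.
\end{equation}
In what follows we may assume that $N$ is large. In particular $Q\geq2$, $2Q\leq N^\varepsilon$, and the sets $\PP$ chosen below have at least $h$ elements.

\begin{proof}[Proof of Theorem]
We may assume that $A$ and $B$ are not empty. For every prime $p$ the images of $A$ and of $-B$ in $\Z/p^k\Z$ are disjoint, so one of them has density at most $\frac12$. After interchanging $A$ and $B$ if necessary, this is true of the image of $A$ for at least half of the primes in $(Q,2Q]$. For these primes let $\Omega_p$ be the image of $A$. Its density satisfies $(2Q)^{-k}\leq s_p\leq\frac12$, and this range is covered by $O(\log Q)$ dyadic intervals. By Chebyshev's estimate and the pigeonhole principle there are a number $s_0\leq\frac12$ and a set $\PP$ of
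$$m\gg\frac Q{(\log Q)^2}$$
of these primes such that $\frac{s_0}2<s_p\leq s_0$ for all $p\in\PP$. Put $s=\max(s_0,\frac1m)$. Corollary~\ref{Sieve}~(ii) gives
\begin{equation}\label{ABound}
|A|\ll K\Big(\frac sm\Big)^h.
\end{equation}
We claim that
\begin{equation}\label{BBound}
|B|\ll\frac K{(ms)^h}.
\end{equation}
If $s=\frac1m$, this holds because $|B|\leq N\leq K$. Otherwise $s=s_0$. For $p\in\PP$ no element of $B$ lies in $-\Omega_p$ modulo $p^k$, and so~\eqref{BBound} follows from Corollary~\ref{Sieve}~(i), applied with the sets $-\Omega_p$ and with $\eta=\frac12$. Multiplying~\eqref{ABound} by~\eqref{BBound} and using~\eqref{Saving} we get
$$|A||B|\ll\Big(\frac K{m^h}\Big)^2\ll N^{2-2\sigma_k+\varepsilon}.$$
Finally $\sigma_2=\frac3{11}$, and the bound for $f(N)$ is the case $k=2$, $A=B$.
\end{proof}

For the two remaining results let $\QQ$ be a set of primes such that
\begin{equation}\label{Dense}
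|\QQ\cap(y,2y]|\gg\frac y{\log y}\qquad\text{for all sufficiently large }y.
\end{equation}
The primes $p\equiv3 \bmod 4$ are an example.

\begin{cor}\label{GeneralSieve}
Let $k\geq2$ and $\eta,\varepsilon>0$. Suppose that $A\subset\{1,\ldots,N\}$ misses at least $\eta p^k$ residue classes modulo $p^k$ for every odd $p\in\QQ$ with $p\leq N^\varepsilon$. Then
$$|A|\ll N^{1-\sigma_k+\varepsilon}.$$
\end{cor}

\begin{proof}
Take $\PP=\QQ\cap(Q,2Q]$ and $s=1$, and let $\Omega_p$ be the set of residue classes missed by $A$. By Corollary~\ref{Sieve}~(i) we have $|A|\ll Km^{-h}$. In view of~\eqref{Dense} we may apply~\eqref{Saving}.
\end{proof}

\begin{cor}\label{PropertyP}
If a set $A$ with Property P contains $p^2$ for all $p\in\QQ$, then for every $\varepsilon>0$ and all $x\geq1$
$$A(x)\ll x^{8/11+\varepsilon}.$$
\end{cor}

\begin{proof}
We may assume that $\varepsilon\leq\frac14$ and that $x$ is an integer. Put $B=A\cap(x^{2\varepsilon},x]$, and let $p\in\QQ$ be odd with $p\leq x^\varepsilon$. All elements of $B$ exceed $p^2\in A$. For $c\not\equiv0 \bmod p^2$ the classes $c$ and $-c$ are different, so by Property P at most one of them meets $B$. Hence $B$ misses at least $\frac{p^2-1}2\geq\frac{p^2}3$ residue classes modulo $p^2$. Corollary~\ref{GeneralSieve} with $k=2$ and $\eta=\frac13$ now gives
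$$A(x)\leq x^{2\varepsilon}+|B|\ll x^{8/11+\varepsilon}.$$
\end{proof}

\end{document}
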